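\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\osc}{osc}
\def\Xint#1{\mathchoice
{\XXint\displaystyle\textstyle{#1}}{\XXint\textstyle\scriptstyle{#1}}%
{\XXint\scriptstyle\scriptscriptstyle{#1}}%
{\XXint\scriptscriptstyle\scriptscriptstyle{#1}}\!\int}
\def\XXint#1#2#3{{\setbox0=\hbox{$#1{#2#3}{\int}$ }
\vcenter{\hbox{$#2#3$ }}\kern-.6\wd0}}
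\def\dashint{\Xint-}

\begin{document}

\title[Incompressible flows and Poincar\'e inequalities]
{Incompressible flows with linearly bounded action in metric spaces satisfying a Poincar\'e inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the compact doubling geodesic spaces in which Shnirelman's inequality for generalized incompressible flows holds with the optimal exponent one. For $1<p\le\infty$, the least $L^p$-action needed to realize a measure preserving plan is comparable to the $L^p$-displacement of the plan if and only if the space supports a local $(1,q)$-Poincar\'e inequality, where $q$ is the dual exponent. In particular, the inequality holds for all these $p$ in every compact $CD(K,N)$ space. We also show that in any compact metric space a flow with bounded time-averaged density can be replaced by an incompressible flow with the same endpoints and comparable action.
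\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Following Arnold \cite{A1966}, the motion of an ideal incompressible fluid is a geodesic in the group of volume preserving diffeomorphisms. The geodesic distance in this group is at least the $L^2$-distance, and one may ask how much larger it can be. For the cube of dimension $n\ge3$, Shnirelman \cite{S1985,S1994} bounded it by a power of the $L^2$-distance, eventually with the exponent $2/(n+4)$. The assertion that the exponent can be taken to be one became known as Shnirelman's conjecture. For the cube it was proved by Schiffer and Zizza \cite{SZ2024}, using flows in discrete networks.

Brenier \cite{B1989} relaxed the problem by replacing paths of diffeomorphisms with probability measures on curves. These generalized flows make sense in any metric measure space, and a minimizer exists as soon as there is one competitor with finite action. Brenier constructed competitors in the torus. Ambrosio and Figalli \cite{AF2009} studied the resulting distance and obtained its finiteness for the cube and its images under measure preserving Lipschitz maps. These constructions rely on the product structure of the cube. They leave open which spaces admit competitors, and in which spaces the conjectured linear bound is true.

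In this paper we answer the second question for all compact doubling geodesic spaces. To state the result, let $\gamma$ be a probability measure on $X\times X$ with both marginals equal to $m$. We write $D_p(\gamma)=\|d\|_{L^p(\gamma)}$ for its displacement, and $\delta_p(\gamma)$ for the least $L^p$-norm of the velocity of an incompressible flow whose endpoints have the joint law $\gamma$. Precise definitions are in Section \ref{sec:prelim}. One always has $D_p\le\delta_p$.

\begin{theorem}\label{thm:main}
Let $(X,d)$ be a compact geodesic space with a doubling probability measure $m$. Let $1<p\le\infty$ and $1/p+1/q=1$. The following are equivalent.
\begin{enumerate}
\item[(i)] There is a constant $C_S$ such that
\begin{equation}\label{eq:S}
\delta_p(\gamma)\le C_S\,D_p(\gamma)
\end{equation}
for every probability measure $\gamma$ on $X\times X$ with both marginals equal to $m$.
\item[(ii)] The space supports a weak local $(1,q)$-Poincar\'e inequality.
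\end{enumerate}
The constants in each statement depend only on those in the other, on $p$ and on the doubling constant.
\end{theorem}

We call \eqref{eq:S} the \emph{$L^p$-Shnirelman inequality}. The kinetic energy corresponds to $p=q=2$. For $p=\infty$ the theorem says that the $(1,1)$-Poincar\'e inequality holds exactly when every rearrangement that moves no particle farther than $r$ can be carried out incompressibly, in unit time, at speeds at most $C_Sr$.

Rajala \cite{R2012} proved the $(1,1)$-Poincar\'e inequality in the $CD(K,N)$ spaces of Sturm \cite{St2006}, with no assumption on the branching of geodesics. Theorem \ref{thm:main} therefore applies to all of them.

\begin{theorem}\label{thm:CD}
Let $(X,d,m)$ be a compact $CD(K,N)$ space, where $N\in(1,\infty)$ and $m$ is a probability measure with full support. Then the $L^p$-Shnirelman inequality holds for every $1<p\le\infty$, with a constant depending only on $p$, $N$ and $\max\{-K,0\}\diam(X)^2$. In particular, Brenier's least action problem has a solution with finite action for every measure preserving plan.
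\end{theorem}

Thus a single constant $C(p,N)$ serves for all convex bodies and all closed Riemannian manifolds with nonnegative Ricci curvature of dimension at most $N$, however thin they are.

Poincar\'e inequalities are naturally related to upper bounds on densities, whereas incompressibility is an equality. The following theorem passes from the former to the latter. It needs neither doubling nor geodesics.

\begin{theorem}\label{thm:exact}
Let $(X,d)$ be a compact metric space with a Borel probability measure $m$, and let $1<p\le\infty$. Suppose that a flow $\eta$ satisfies $(e_0)_\#\eta=(e_1)_\#\eta=m$ and
\begin{equation}\label{eq:occ}
\int_0^1(e_t)_\#\eta\,dt\le Cm .
\end{equation}
Then there is an incompressible flow $\tilde\eta$ with $(e_0,e_1)_\#\tilde\eta=(e_0,e_1)_\#\eta$ whose action satisfies
\[
A_p(\tilde\eta)\le(4C+8)\,A_p(\eta).
\]
\end{theorem}

Theorem \ref{thm:main} also describes how the inequality depends on the exponent.

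\begin{corollary}\label{cor:range}
In a compact doubling geodesic space, the set of $p\in(1,\infty]$ for which the $L^p$-Shnirelman inequality holds is empty, or all of $(1,\infty]$, or an open interval $(1,p_0)$. For $X=[-1,1]$ and $m$ proportional to $|x|^a\,dx$ with $a>0$, it is the interval $(1,1+1/a)$.
\end{corollary}

Our results concern generalized flows only, and we make no claim about paths of diffeomorphisms. The constants also depend on the doubling constant, so we leave the following open.

\begin{question}
Can the constant in Theorem \ref{thm:CD} be chosen independently of $N$ when $K=0$ and $p=2$?
\end{question}

Section \ref{sec:prelim} collects the definitions and the results that we quote. In Section \ref{sec:bounded} we use the Poincar\'e inequality to construct flows satisfying \eqref{eq:occ}, and in Section \ref{sec:exact} we make them incompressible by proving Theorem \ref{thm:exact}. Section \ref{sec:poincare} contains the converse implication of Theorem \ref{thm:main} and the proofs of Theorem \ref{thm:CD} and Corollary \ref{cor:range}.

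\section{Preliminaries}\label{sec:prelim}

Throughout, $(X,d)$ is a compact metric space and $m$ is a Borel probability measure on it. Balls are open. For a ball $B=B(x,r)$ we write $\lambda B=B(x,\lambda r)$, and $u_B=\dashint_Bu\,dm$ is the mean value of $u$ over $B$.

\subsection{Doubling measures and Poincar\'e inequalities}

The measure $m$ is \emph{doubling} if there is $C_d\ge1$ with $m(2B)\le C_d\,m(B)$ for all balls $B$. It then has full support. The maximal operator
\[
Mf(x)=\sup_{r>0}\dashint_{B(x,r)}|f|\,dm
\]
is of weak type $(1,1)$ and bounded on $L^t(m)$ for $t>1$, see \cite{H2001}. Integrating the weak type estimate gives Kolmogorov's inequality
\begin{equation}\label{eq:kolm}
\dashint_B(Mf)^\theta\,dm\le C(\theta,C_d)\left(\frac1{m(B)}\int_X|f|\,dm\right)^\theta,\qquad 0<\theta<1 .
\end{equation}

A Borel function $g\colon X\to[0,\infty]$ is an \emph{upper gradient} of $u$ if $|u(x)-u(y)|\le\int_\sigma g\,ds$ for all $x,y$ and every rectifiable curve $\sigma$ joining them.

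\begin{definition}
The space supports a \emph{weak local $(1,q)$-Poincar\'e inequality} if there are $C_P>0$ and $\lambda\ge1$ such that
\begin{equation}\label{eq:P}
\dashint_B|u-u_B|\,dm\le C_P\,r\left(\dashint_{\lambda B}g^q\,dm\right)^{1/q}
\end{equation}
for every ball $B$ of radius $r$, every continuous $u$ and every upper gradient $g$ of $u$.
\end{definition}

By H\"older's inequality the condition becomes weaker as $q$ grows. We use the following theorem of Keith and Zhong \cite{KZ2008}. Their definition involves Lipschitz functions only, and it is equivalent to ours in complete doubling spaces by \cite{K2003}.

\begin{theorem}\label{thm:KZ}
If a complete doubling space supports a weak local $(1,q)$-Poincar\'e inequality with $1<q<\infty$, then it supports a weak local $(1,s)$-Poincar\'e inequality for some $1\le s<q$. The exponent $s$ and the new constants depend only on $q$, $C_d$, $C_P$ and $\lambda$.
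\end{theorem}

\subsection{Generalized flows}

Let $\cC=C([0,1];X)$ with the uniform distance, and let $e_t(\omega)=\omega_t$. For $1<p\le\infty$ we denote by $\|\dot\omega\|_p$ the $L^p$-norm of the metric speed of $\omega$, with the value $\infty$ if $\omega$ is not absolutely continuous. This functional is lower semicontinuous, and its sublevel sets are compact by the Arzel\`a--Ascoli theorem.

A \emph{flow} is a measure $\eta\in\cP(\cC)$. It is \emph{incompressible} if $(e_t)_\#\eta=m$ for all $t$. Its \emph{action} is
\[
A_p(\eta)=\big\|\,\|\dot\omega\|_p\,\big\|_{L^p(\eta)},
\]
and its \emph{occupation measure} is
\[
\bar\eta=\int_0^1(e_t)_\#\eta\,dt .
\]
Let $\Pi$ be the set of \emph{measure preserving plans}, that is, of $\gamma\in\cP(X\times X)$ with both marginals equal to $m$. We say that $\eta$ \emph{realizes} $\gamma$ if $(e_0,e_1)_\#\eta=\gamma$, and we set
\[
\delta_p(\gamma)=\inf\{A_p(\eta):\eta\text{ is incompressible and realizes }\gamma\}.
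\]
By Prokhorov's theorem the sublevel sets of $A_p$ are weakly compact. Hence the infimum is attained whenever it is finite.

We will also use finite measures on curves defined on other time intervals. Suppose that two such measures live on adjacent intervals and have the same marginal at the common time. Disintegrating with respect to that marginal gives a measure on concatenated curves whose restrictions are the given ones. We refer to this operation as \emph{gluing}.

\section{Construction of flows with bounded occupation}\label{sec:bounded}

In this section we prove the following.

\begin{proposition}\label{prop:bounded}
Let $X$ be geodesic and $m$ doubling, and suppose that the space supports a weak local $(1,q)$-Poincar\'e inequality, where $1\le q<\infty$. Let $p$ be the dual exponent. Then every $\gamma\in\Pi$ is realized by a flow $\eta$ with
\[
\bar\eta\le Cm\qquad\text{and}\qquad A_p(\eta)\le C\,D_p(\gamma),
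\]
where $C$ depends only on $p$, $C_d$, $C_P$ and $\lambda$.
\end{proposition}

We do not write down the flow. Instead we impose a toll $g(z)$ per unit time spent at the point $z$, and let every particle choose its cheapest route. If the total price is controlled by $\int g\,dm$ for every toll, then convexity gives one flow with bounded occupation.

The Poincar\'e inequality supplies the cheap routes. When $p<\infty$, the particles must also speed up where the toll is high. This is what prevents a loss when displacements of many different sizes occur in the same region.

\subsection{From tolls to a density bound}

Selecting an interpolation with bounded density by a convex variational argument goes back to \cite{R2012}, where the excess mass above a threshold is minimized. We use a dual form of the argument, since the endpoint law has to be kept fixed.

\begin{lemma}\label{lma:dual}
Let $J\colon\cC\to[0,\infty]$ have compact sublevel sets. For a continuous $g\colon X\to[0,\infty)$ put
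\[
c_g(x,y)=\inf\left\{J(\omega)+\int_0^1g(\omega_t)\,dt:\ \omega_0=x,\ \omega_1=y\right\}.
\]
Let $\gamma\in\Pi$ and $a,C\in[0,\infty)$, and suppose that
\begin{equation}\label{eq:dual}
\int c_g\,d\gamma\le a+C\int g\,dm
\end{equation}
for all such $g$. Then $\gamma$ is realized by a flow $\eta$ with $\int J\,d\eta\le a$ and $\bar\eta\le Cm$.
\end{lemma}

\begin{proof}
Let $\mathcal R$ be the convex set of flows that realize $\gamma$ and satisfy $\int J\,d\eta<\infty$. Define
\[
F(\eta,g)=\int J\,d\eta+\int g\,d\bar\eta-C\int g\,dm,
\qquad
\mathcal K_g=\{\eta\in\mathcal R:F(\eta,g)\le a\}.
\]
The function $F$ is affine in each variable and lower semicontinuous in $\eta$. A bound on $F(\cdot,g)$ gives a bound on $\int J\,d\eta$, so the sublevel sets of $F(\cdot,g)$ in $\mathcal R$ are compact.

By compactness, $c_g$ is lower semicontinuous and the infimum is attained wherever it is finite. The minimizing curves thus form a Borel set. The Jankov--von Neumann theorem gives a $\gamma$-measurable choice of a minimizer for $\gamma$-almost every $(x,y)$. The image of $\gamma$ under this choice lies in $\mathcal K_g$ by \eqref{eq:dual}. So every $\mathcal K_g$ is nonempty.

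Given $g_1,\dots,g_k$, consider the set
\[
Z=\{z\in\R^k:\text{ there is }\eta\in\mathcal R\text{ with }F(\eta,g_i)\le z_i\text{ for all }i\}.
\]
It is nonempty, convex, closed, and stable under increasing the coordinates. If $(a,\dots,a)\notin Z$, then strict separation gives numbers $\theta_i\ge0$ with sum one such that $\sum\theta_iz_i>a$ on $Z$. This means that $\mathcal K_{\sum\theta_ig_i}$ is empty, which is impossible.

The compact sets $\mathcal K_g$ therefore have the finite intersection property, and some $\eta$ belongs to all of them. Taking $g=0$ gives $\int J\,d\eta\le a$. Replacing $g$ by $tg$ and letting $t\to\infty$ gives $\int g\,d\bar\eta\le C\int g\,dm$.
\end{proof}

\subsection{Short curves with a small toll}

The next lemma is a version of the pointwise characterization of Poincar\'e inequalities, see \cite{H2001,K2003}. We include the proof. Assume that \eqref{eq:P} holds with an exponent $s\ge1$ in place of $q$. For continuous $h\ge0$ and $r>0$ define
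\[
R_rh(x)=\sum_{j=0}^\infty2^{-j}\left(\dashint_{B(x,2^{1-j}\lambda r)}h^s\,dm\right)^{1/s}.
\]

\begin{lemma}\label{lma:curve}
Let $X$ be geodesic and $m$ doubling, and put $L=20C_d^2C_P+1$. Suppose that $d(x,y)\le r$ and that $c>0$ satisfies $c\ge R_rh(x)+R_rh(y)$. Then $x$ and $y$ are joined by a rectifiable curve $\sigma$ with
\[
\int_\sigma(h+c)\,ds\le Lrc .
\]
In particular, the length of $\sigma$ is at most $Lr$.
\end{lemma}

\begin{proof}
Let $u(z)$ be the infimum of $\int_\sigma(h+c)\,ds$ over rectifiable curves from $x$ to $z$. Since $X$ is geodesic and $h$ is bounded, $u$ is Lipschitz. Moreover $u(x)=0$, and $h+c$ is an upper gradient of $u$.

Write $\osc B=\dashint_B|u-u_B|\,dm$, and let $B_j=B(x,2^{1-j}r)$ and $B_j'=B(y,2^{1-j}r)$. The Poincar\'e inequality gives
\[
\sum_{j\ge0}\osc B_j\le2C_Pr\,(R_rh(x)+2c),
\]
and likewise for the balls $B'_j$ with $y$ in place of $x$. By doubling, $|u_{B_{j+1}}-u_{B_j}|\le C_d\osc B_j$, and the same holds for the $B_j'$. Since $B_1'\subset B_0\subset4B_1'$, we also have $|u_{B_1'}-u_{B_0}|\le C_d^2\osc B_0$. Telescoping from $x$ to $y$ now yields
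\[
u(y)\le4C_d^2C_Pr\,\big(R_rh(x)+R_rh(y)+4c\big)\le20C_d^2C_P\,rc<Lrc .
\qedhere
\]
\end{proof}

\subsection{Choosing the speed}

\begin{proof}[Proof of Proposition \ref{prop:bounded} for $p=\infty$]
Here $s=q=1$. Let $r=D_\infty(\gamma)$. If $r=0$, constant curves will do, so assume $r>0$. Let $J(\omega)=0$ if $\|\dot\omega\|_\infty\le Lr$, and $J(\omega)=\infty$ otherwise.

Fix a continuous $g\ge0$ and points with $d(x,y)\le r$. Apply Lemma \ref{lma:curve} with $h=g$ and any $c>R_rg(x)+R_rg(y)$. We run through the resulting curve at speed $Lr$, which takes time at most one, and then wait at $y$. The toll paid is at most $c+g(y)$. Therefore
\[
c_g(x,y)\le R_rg(x)+R_rg(y)+g(y).
\]
If $z\in B(x,\rho)$, then $m(B(z,\rho))\le C_d\,m(B(x,\rho))$. So Fubini's theorem gives
\[
\int_X\dashint_{B(x,\rho)}g\,dm\,dm(x)\le C_d\int_Xg\,dm
\]
for every $\rho>0$, and hence $\int R_rg\,dm\le2C_d\int g\,dm$. Both marginals of $\gamma$ equal $m$, so \eqref{eq:dual} holds with $a=0$ and $C=4C_d+1$. Lemma \ref{lma:dual} gives a flow with $\bar\eta\le Cm$ and $A_\infty(\eta)\le Lr$.
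\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:bounded} for $p<\infty$]
By Theorem \ref{thm:KZ} we may use Lemma \ref{lma:curve} with an exponent $s<q$. Let $J(\omega)=\|\dot\omega\|_p^p$. Fix a continuous $g\ge0$ and put
\[
h=g^{1/q},\qquad H=(M(h^s))^{1/s}.
\]
Then $R_rh\le2H$ for all $r$. Since $q/s>1$, the maximal theorem gives
\begin{equation}\label{eq:H}
\int H^q\,dm\le C_M\int g\,dm .
\end{equation}

Let $x\ne y$, and take the curve $\sigma$ of Lemma \ref{lma:curve} with
\[
r=d(x,y),\qquad c=r^{p-1}+2H(x)+2H(y).
\]
We run through $\sigma$ at the position dependent speed
\[
v=L(h+c)^{q-1}.
\]
As $(p-1)(q-1)=1$, we have $v\ge Lr$. The journey thus takes time at most one, and we spend the remaining time at $y$.

Along the curve, $v^{p-1}=L^{p-1}(h+c)$ and $g/v\le h+c$. Consequently
\[
c_g(x,y)\le\int_\sigma\Big(v^{p-1}+\frac gv\Big)ds+g(y)\le2L^prc+g(y).
\]
Young's inequality gives $rc\le5r^p+2H(x)^q+2H(y)^q$, and so
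\[
c_g(x,y)\le10L^pd(x,y)^p+4L^p\big(H(x)^q+H(y)^q\big)+g(y).
\]
The constant curve shows that this bound also holds for $x=y$. Integrating it and using \eqref{eq:H}, we obtain \eqref{eq:dual} with
\[
a=10L^pD_p(\gamma)^p,\qquad C=8L^pC_M+1 .
\]
Lemma \ref{lma:dual} finishes the proof.
\end{proof}

\section{From bounded occupation to incompressibility}\label{sec:exact}

We now prove Theorem \ref{thm:exact}. If the particles leave at times spread over a long interval, they disturb the density only slightly. The disturbance can then be cancelled by a counterflow of other particles. The difficulty is that these other particles have prescribed destinations too, and the counterflow displaces them in a way that we do not control.

We deal with this by making the disturbance symmetric in time, so that the counterflow can retrace its steps exactly. The disturbance builds up while the first travellers leave, and it is constant while the stream is steady. Left alone, it would disappear along a different path of densities as the last travellers arrive. We therefore keep the stream steady with a small extra group of particles, who turn back once the last traveller has arrived. Their return undoes the initial build-up in reverse order.

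In this section $\eta$ and $C$ are as in Theorem \ref{thm:exact}. Comparing total masses in \eqref{eq:occ} shows that $C\ge1$. We may assume that $A=A_p(\eta)$ is finite. Put
\[
T=2(C+1),\qquad\varepsilon=\frac1{2T}\le\frac18 .
\]
We extend every curve to $\R$ so that it is constant on $(-\infty,0]$ and on $[1,\infty)$, and write $\nu_t=(e_t)_\#\eta$. Thus $\nu_t=m$ for $t\notin(0,1)$.

\subsection{The counterflow}

Let $\hat\eta$ be the law of the delayed curve $[0,1]\ni\tau\mapsto\omega_{\tau-U}$, where $\omega$ has law $\eta$ and $U$ is independent and uniform on $[0,1]$. Then $A_p(\hat\eta)\le A$. The marginal of $\hat\eta$ at time $\tau$ is
\begin{equation}\label{eq:alpha}
\alpha_\tau=\int_0^1\nu_{\tau-u}\,du=(1-\tau)m+\int_0^\tau\nu_t\,dt .
\end{equation}
By \eqref{eq:occ} we have $\alpha_\tau\le(C+1)m$, that is, $\varepsilon\alpha_\tau\le m/4$.

\begin{lemma}\label{lma:counter}
There is a nonnegative measure $\zeta$ on $\cC$ such that
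\[
(e_\tau)_\#\zeta=\tfrac12m-\varepsilon\alpha_\tau\qquad\text{for all }\tau\in[0,1].
\]
If $p<\infty$, then $\int\|\dot\omega\|_p^p\,d\zeta\le\varepsilon A^p$. If $p=\infty$, then $\|\dot\omega\|_\infty\le A$ for $\zeta$-almost every $\omega$.
\end{lemma}

\begin{proof}
We glue short pieces and pass to a limit, as in Lisini's superposition theorem \cite{L2007}. Write $\beta_\tau=\frac12m-\varepsilon\alpha_\tau$. Then $\beta_\tau\ge\varepsilon\alpha_{\tau'}$ for all $\tau$ and $\tau'$.

Fix $n$ and let $\tau_k=k/n$. On the interval $[\tau_k,\tau_{k+1}]$ consider the sum of two measures on curves. The first is $\varepsilon\hat\eta$, restricted to this interval and reversed in time within it. The second consists of constant curves with the distribution $\beta_{\tau_k}-\varepsilon\alpha_{\tau_{k+1}}\ge0$. The marginal of the sum at time $\tau$ is
\begin{equation}\label{eq:piece}
\beta_{\tau_k}-\varepsilon\alpha_{\tau_{k+1}}+\varepsilon\alpha_{\tau_k+\tau_{k+1}-\tau}.
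\end{equation}
This equals $\beta_{\tau_k}$ at $\tau=\tau_k$ and $\beta_{\tau_{k+1}}$ at $\tau=\tau_{k+1}$. So the pieces can be glued to a measure $\zeta_n$ on $\cC$.

For $p<\infty$, summing over the intervals gives $\int\|\dot\omega\|_p^p\,d\zeta_n=\varepsilon A_p(\hat\eta)^p\le\varepsilon A^p$. For $p=\infty$, almost all curves have speed at most $A$. Hence a subsequence of $(\zeta_n)$ converges weakly to a measure $\zeta$ with the same bounds. Since $\tau\mapsto\alpha_\tau$ is weakly continuous, \eqref{eq:piece} converges to $\beta_\tau$ for each fixed $\tau$.
\end{proof}

\subsection{Moving one half of the mass}

Let $\gamma=(e_0,e_1)_\#\eta$, and let $\gamma_{\rm id}=(\mathrm{id},\mathrm{id})_\#m$.

\begin{lemma}\label{lma:half}
There are probability measures $\theta'$ and $\theta''$ on $C([0,T+2];X)$ with the following properties.
\begin{enumerate}
\item[(a)] The endpoints have the joint law $\gamma$ under $\theta'$, and $\gamma_{\rm id}$ under $\theta''$.
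\item[(b)] All time marginals of $\theta=\frac12(\theta'+\theta'')$ equal $m$.
\item[(c)] If $p<\infty$, then $\int\int_0^{T+2}|\dot\omega_t|^p\,dt\,d\theta\le A^p$. If $p=\infty$, then $\theta$-almost every curve has speed at most $A$.
\end{enumerate}
\end{lemma}

\begin{proof}
Define
\[
\tau(t)=\min\{t,\,1,\,T+2-t\},\qquad0\le t\le T+2 .
\]
We use three groups of particles. In the first two, $\omega$ has law $\eta$ and $U$ is independent of $\omega$.
\begin{itemize}
\item The \emph{travellers} have total mass $\frac12=\varepsilon T$. They follow the curve $t\mapsto\omega_{t-U}$, with $U$ uniform on $[0,T]$.
\item The \emph{returning group} has total mass $\varepsilon$. Here $U$ is uniform on $[T,T+1]$. The position at time $t$ is $\omega_{t-U}$ for $t\le T+1$, and $\omega_{2T+2-t-U}$ for $t\ge T+1$.
\item The \emph{counterflow} has total mass $\frac12-\varepsilon$. It is the image of $\zeta$ under the time change $\xi\mapsto\xi\circ\tau$.
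\end{itemize}
Let $\frac12\theta'$ be the first group, and let $\frac12\theta''$ be the sum of the other two.

A traveller starts at $\omega_0$ and is at $\omega_1$ from time $T+1$ on. In the other two groups every curve ends where it starts, and the total initial distribution is $\varepsilon m+(\frac12m-\varepsilon m)=\frac12m$. This proves (a).

For $t\le T+1$, the first two groups together have the marginal
\begin{align*}
\varepsilon\int_0^{T+1}\nu_{t-u}\,du
&=\varepsilon\left((T+1-\tau(t))\,m+\int_0^{\tau(t)}\nu_s\,ds\right)\\
&=\tfrac12m+\varepsilon\alpha_{\tau(t)},
\end{align*}
where we used \eqref{eq:alpha} and the fact that $\nu_s=m$ outside $(0,1)$. For $t\ge T+1$, the travellers have the marginal $\frac12m$, and the returning group has the marginal
\[
\varepsilon\int_0^1\nu_{T+2-t-u}\,du=\varepsilon\alpha_{\tau(t)} .
\]
In both cases the counterflow contributes $\frac12m-\varepsilon\alpha_{\tau(t)}$. This proves (b).

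For $p<\infty$, the three groups contribute at most $\frac12A^p$, $2\varepsilon A^p$ and $2\varepsilon A^p$ to the integral in (c), and $\frac12+4\varepsilon\le1$. For $p=\infty$, none of the time changes increases the speed.
\end{proof}

\subsection{From one half to the whole flow}

\begin{proof}[Proof of Theorem \ref{thm:exact}]
Both $\theta'$ and $\theta''$ have the marginal $m$ at their initial and final times, so they can be glued in either order. On the time interval $[0,2T+4]$ consider
\[
\tfrac12\,(\theta'\text{ followed by }\theta'')+\tfrac12\,(\theta''\text{ followed by }\theta').
\]
Its restriction to each half of the interval is $\theta$, so all its time marginals equal $m$. Since $\theta''$ is concentrated on closed curves, the endpoints have the joint law $\gamma$ in both terms.

Let $\tilde\eta$ be this measure with time rescaled linearly to $[0,1]$. For $p<\infty$, part (c) of Lemma \ref{lma:half} gives
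\[
A_p(\tilde\eta)^p\le(2T+4)^{p-1}\cdot2A^p\le(2T+4)^pA^p .
\]
For $p=\infty$ it gives $A_\infty(\tilde\eta)\le(2T+4)A$. Finally, $2T+4=4C+8$.
\end{proof}

Proposition \ref{prop:bounded} and Theorem \ref{thm:exact} together prove that (ii) implies (i) in Theorem \ref{thm:main}.

\section{Poincar\'e inequalities using incompressible flows}\label{sec:poincare}

For the converse we integrate an upper gradient along a flow that mixes a ball. This is how Poincar\'e inequalities are derived from transports with bounded density in \cite{LV2007,R2012}.

When $p<\infty$, some curves may wander far from the ball. At first we therefore control the oscillation only outside a small set of pairs of points. We remove the exceptional set by a chaining argument of the type familiar from the work of Str\"omberg \cite{Str1979}.

\begin{proof}[Proof that {\rm(i)} implies {\rm(ii)} in Theorem \ref{thm:main}]
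Let $u$ be continuous with an upper gradient $g$. Below, $C_1,C_2,C_3$ depend only on $p$, $C_d$ and $C_S$.

For a ball $B$ of radius $r$ define
\[
\gamma_B=\frac{m|_B\otimes m|_B}{m(B)}+(\mathrm{id},\mathrm{id})_\#\big(m|_{X\setminus B}\big)\in\Pi .
\]
Then $D_p(\gamma_B)\le2r\,m(B)^{1/p}$. By (i), $\gamma_B$ is realized by an incompressible flow $\eta$ with
\begin{equation}\label{eq:AB}
A_p(\eta)\le2C_Sr\,m(B)^{1/p}.
\end{equation}
Put $\kappa=1/(8C_d^2)$ and $\Lambda=2C_S\kappa^{-1/p}$, and let
\[
G=\{\omega\in\cC:\ \omega_0\in B,\ \|\dot\omega\|_p\le\Lambda r\},
\qquad
a(B)=\left(\dashint_{(\Lambda+1)B}g^q\,dm\right)^{1/q}.
\]
The curves in $G$ stay in $(\Lambda+1)B$. H\"older's inequality, incompressibility, \eqref{eq:AB} and doubling give
\begin{align}
\int_G|u(\omega_0)-u(\omega_1)|\,d\eta
&\le\int_G\int_0^1g(\omega_t)|\dot\omega_t|\,dt\,d\eta\notag\\
&\le\left(\int_{(\Lambda+1)B}g^q\,dm\right)^{1/q}A_p(\eta)
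\le C_1r\,a(B)\,m(B).\label{eq:G}
\end{align}

If $p=\infty$, then $G$ contains $\eta$-almost every curve that starts in $B$. So \eqref{eq:G} gives
\[
\dashint_B|u-u_B|\,dm\le\dashint_B\dashint_B|u(x)-u(y)|\,dm(x)\,dm(y)\le C_1r\,a(B),
\]
which is the $(1,1)$-Poincar\'e inequality.

Suppose now that $p<\infty$. By \eqref{eq:AB} and Chebyshev's inequality, the curves that start in $B$ but do not belong to $G$ have measure at most $\kappa\,m(B)$. Put $t(B)=C_1r\,a(B)/\kappa$. Applying Chebyshev's inequality to \eqref{eq:G} as well, we find that
\[
(m\otimes m)\big(\{(x,y)\in B\times B:|u(x)-u(y)|>t(B)\}\big)\le2\kappa\,m(B)^2 .
\]
By Fubini's theorem there is a point $y_B\in B$ such that
\[
E_B=\{x\in B:|u(x)-u(y_B)|>t(B)\}
\]
has measure at most $2\kappa\,m(B)$. We fix such a point for every ball.

Let $B'\subset B''$ be balls with $m(B'')\le C_d^2\,m(B')$. The choice of $\kappa$ gives $m(E_{B'}\cup E_{B''})\le m(B')/2$. So some point of $B'$ lies in neither exceptional set, and
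\begin{equation}\label{eq:chain}
|u(y_{B'})-u(y_{B''})|\le t(B')+t(B'').
\end{equation}

Fix a ball $B$ of radius $r$. Let $B^*=2(\Lambda+1)B$ and $f=g^q\chi_{B^*}$. We may assume that $f$ is integrable. For $x\in B$ we apply \eqref{eq:chain} along the chain
\[
2B\supset B(x,r)\supset B(x,r/2)\supset\cdots .
\]
The points chosen in these balls converge to $x$, and $u$ is continuous. Moreover $B(x,(\Lambda+1)r)\subset B^*$, so $a(B(x,2^{-j}r))\le(Mf(x))^{1/q}$ for all $j\ge0$. Therefore
\[
|u(x)-u(y_{2B})|\le C_2r\,\big(a(2B)+(Mf(x))^{1/q}\big).
\]
Since $q>1$, we can average over $B$ using \eqref{eq:kolm} and doubling. We obtain
\[
\dashint_B|u-u_B|\,dm\le2\dashint_B|u-u(y_{2B})|\,dm\le C_3r\left(\dashint_{B^*}g^q\,dm\right)^{1/q}.
\qedhere
\]
\end{proof}

It remains to derive the two applications.

\begin{proof}[Proof of Theorem \ref{thm:CD}]
The space is geodesic. It is doubling by the Bishop--Gromov inequality \cite[Theorem 2.3]{St2006}. By \cite[Theorem 1.1]{R2012} it satisfies \eqref{eq:P} with $q=1$ and $\lambda=2$. For radii up to twice the diameter, both constants are bounded in terms of $N$ and $\max\{-K,0\}\diam(X)^2$. Larger radii add nothing, since the balls are then the whole space.

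Thus \eqref{eq:P} holds for every $q\ge1$, and Theorem \ref{thm:main} applies. As $D_p(\gamma)\le\diam(X)$, the infimum defining $\delta_p(\gamma)$ is finite, and hence attained.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:range}]
By H\"older's inequality and Theorem \ref{thm:KZ}, the set of $q\in[1,\infty)$ for which \eqref{eq:P} holds is empty, or $[1,\infty)$, or of the form $(q_0,\infty)$. Theorem \ref{thm:main} gives the first claim.

Let $w(x)=|x|^a$ with $a>0$. The measure $w\,dx$ is doubling on $[-1,1]$. If $q>a+1$, then $w$ is a Muckenhoupt $A_q$ weight. Applying H\"older's inequality to $|u(x)-u(y)|\le\int_Bg\,dx$ then gives \eqref{eq:P}.

If $1<q\le a+1$, then $w^{-1/(q-1)}$ is not integrable near zero. So there are Lipschitz functions $u$ with $u=0$ on $[-1,0]$, $u=1$ on $[\frac12,1]$ and $\int|u'|^qw\,dx$ arbitrarily small. Hence \eqref{eq:P} fails for these $q$, and therefore also for $q=1$. The condition $q>a+1$ is the same as $p<1+1/a$.
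\end{proof}

\begin{remark}
Both conditions of Theorem \ref{thm:main} are invariant under bi-Lipschitz changes of the distance. The theorem therefore also holds in compact quasiconvex doubling spaces, such as the closure of a bounded Lipschitz domain with the Euclidean distance.
\end{remark}

\end{document}
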